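# Extremes of vector-valued Gaussian fields without local additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the probability that a vector-valued Gaussian field enters a remote orthant. Our first theorem extends the main theorem of Ievlev and Kriukov to non-additive covariances and removes their conditions (A2.3) and (A2.6). The power of the level then changes: it becomes a maximum over linearly independent families of drift vectors. Our second theorem allows an arbitrary set of most likely points.

## 1. Introduction

Let $T\subset\mathbb R^n$ be a compact box with non-empty interior. Let $X$ be a centred $\mathbb R^d$-valued Gaussian field on $T$ with continuous paths. Put $R(s,t)=\mathbb E X(s)X(t)^\top$ and assume that every $\Sigma(t)=R(t,t)$ is non-singular. Fix $b\in\mathbb R^d$ with a positive coordinate. We study, as $u\to\infty$,
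$$P(u)=\mathbb P\{\exists t\in T:X(t)>ub\},\qquad p(t)=\mathbb P\{X(t)>ub\}.$$
Inequalities, products and powers of vectors are coordinatewise, and a dot denotes the scalar product.

The inverse generalized variance is
$$g(t)=\min_{x\ge b}x^\top\Sigma(t)^{-1}x=\max_{v\ge0}\,\bigl(2v\cdot b-v^\top\Sigma(t)v\bigr).$$
The maximizer $w(t)$ satisfies $\Sigma(t)w(t)\ge b$, with equality in each coordinate where $w_j(t)>0$. Also $g=w\cdot b=w^\top\Sigma w>0$. Adding the variational inequalities at $s$ and $t$ gives $|w(s)-w(t)|\le C|\Sigma(s)-\Sigma(t)|$.

### Known results

Dębicki, Hashorva and Wang [1] treated processes ($n=1$); see also [3]. The best general theorem I know for non-stationary fields is that of Ievlev and Kriukov [2]. It assumes that $g$ has a unique minimizer $0$ and that
$$\begin{aligned}\Sigma(0)-R(s,t)\approx{}&\sum_i\Bigl[A_{1,i}s_i^{\beta_i'}+A_{1,i}^\top t_i^{\beta_i'}+A_{2,i}s_i^{\beta_i}+A_{2,i}^\top t_i^{\beta_i}+S_i(s_i-t_i)\Bigr]\\&+\sum_{i,j}A_{6,i,j}s_i^{\beta_i'}t_j^{\beta_j'},\end{aligned}\tag{1}$$
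where $S_i$ is homogeneous of degree $\alpha_i<2$. Its further conditions include:

- (A2.3): $A_{1,i}w(0)=0$, together with a convergence rate for the solution of the quadratic program;
- (A2.6): the block matrix $(A_{6,i,j}+A_{1,i}\Sigma(0)^{-1}A_{1,j}^\top)$, over the indices with $\beta_i=2\beta_i'$, is positive semidefinite.

The conclusion is $P(u)\sim Cu^{\sum_i(2/\alpha_i-2/\beta_i)_+}p(0)$.

Later work treats sojourns of stationary fields [4] and path functionals for $n=1$ [5]. A non-zero drift orthogonal to $w$, which (A2.3) excludes, was handled for one-parameter Brownian motion in [6] and for fractional Brownian motion in [7]. The paper [7] shows that such a drift can change the order of the asymptotics. Special bivariate fields are treated in [8, 9]. For $d=1$, non-additive structures and general variance profiles are studied in [10–12].

### What is new

1. Theorem 1 replaces the additive terms in (1) by general homogeneous matrix functions. It allows $\alpha_i=2$ and needs neither (A2.3) nor (A2.6).
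2. Without (A2.3) the exponent of [2] is no longer valid. The correct exponent is (2) below. This case is typical at a smooth interior optimum with two or more active coordinates, since optimality gives only $w^\top A_{1,i}w=0$.
3. Theorem 2 allows any set of minimizers and any degree of flatness of $g$. The active coordinates and the rank of the drift may vary from point to point.

Theorem 1 asks for one thing that [2] does not: the Hölder exponents must be the natural ones. Some such condition is necessary, because with arbitrary Hölder exponents the statement in the arXiv version of [2] is false (Example 3). I consider power scalings only, and I do not claim to contain the scalar results [10–12].

The proofs avoid double sums. They start from the reciprocal-volume identity, an idea I take from Aldous [13]; see also Berman [14] and Dieker–Yakir [15]. The only non-elementary tools are Dudley's entropy bound and the Borell–TIS inequality [17].

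## 2. Results

Write $[t]_\beta=\sum_i|t_i|^{\beta_i}$. Call $f$ *$\beta$-homogeneous of degree $k$* if $f(c^{1/\beta}t)=c^kf(t)$ for all $c>0$. Let $\varphi_\Sigma$ be the $N(0,\Sigma)$ density.

### 2.1 An isolated optimum

Let $0\in T$ and $\mathcal O=\bigcup_{c>0}cT$. Put $\Sigma=\Sigma(0)$, $w=w(0)$ and
$$I=\{j:w_j>0\},\qquad J=I^c,\qquad J_0=\{j\in J:(\Sigma w)_j=b_j\}.$$
Fix exponents $0<\alpha_i\le\beta_i$ and $\beta_i/2\le\beta_i'<\beta_i$. Let $\mathcal I=\{i:\alpha_i<\beta_i\}$. Write $x^\circ$ for $x$ with its $\mathcal I$-coordinates set to zero. We assume the following.

**(C1)** $g(t)-g(0)\ge c[t]_\beta$ on $T$, for some $c>0$.

**(C2)** As $s,t\to0$,
$$\Sigma-R(s,t)=L(s)+L(t)^\top+B(s,t)+S(s-t)+o\bigl([s]_\beta+[t]_\beta+[s-t]_\alpha\bigr),$$
where $L(t)=A(t)+o([t]_\beta^{1/2})$. Here $A,B,S$ are continuous matrix functions on $\mathcal O,\mathcal O^2,\mathbb R^n$. The function $A$ is $\beta$-homogeneous of degree $1/2$, $B$ is jointly $\beta$-homogeneous of degree 1, and $S$ is $\alpha$-homogeneous of degree 1. Finally,
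$$(L(t)w)_I=\sum_i a_i\operatorname{sgn}(t_i)|t_i|^{\beta_i'}$$
for some vectors $a_i\in\mathbb R^I$, possibly zero, with $w_I\cdot a_i=0$.

**(C3)** $w^\top S(x)w>0$ whenever $x\ne0$ and $x^\circ=0$.

**(C4)** $\mathbb E|X(s)-X(t)|^2\le C[s-t]_\alpha$ near $0$.

**The exponent.** Put $\eta_i=2/\alpha_i-2/\beta_i$ and $\delta_i=2-2\beta_i'/\beta_i$. For $F\subset\{1,\dots,n\}$ let $\operatorname{Gr}(F)$ be the Gram determinant of $(a_i)_{i\in F}$, with $\operatorname{Gr}(\emptyset)=1$. Define
$$\zeta(F)=\sum_{i\in F}\delta_i+\sum_{i\notin F}\eta_i,\qquad \zeta=\max\{\zeta(F):(a_i)_{i\in F}\text{ linearly independent}\},\tag{2}$$
and $\kappa=\bigl(\sum_{F:\,\zeta(F)=\zeta}\operatorname{Gr}(F)\bigr)^{1/2}$.

**The constant.** Let $\Lambda_ux=\sum_iu^{\delta_i-\eta_i}x_ia_i$, and let $\mathcal V_u\subset\mathbb R^n\times\mathbb R^I$ be its graph. Each Plücker coordinate of $\mathcal V_u$ is a constant times a power of $u$. Hence $\mathcal V_u$ converges to an $n$-dimensional subspace $\mathcal V$.

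Put $\tau(y)_i=\operatorname{sgn}(y_i)|y_i|^{1/\beta_i'}$. Fix $y\in\mathcal O$ with non-zero coordinates. For $x$ with $y+x^\circ\in\mathcal O$ define
$$\tau_x=\tau(y+x^\circ),\qquad \chi_x=\lim_{u\to\infty}u^\eta\bigl(\tau(y+u^{-\eta}x)-\tau(y)\bigr),$$
$$D(x)=A(\tau_x)-A(\tau_0),\qquad \Phi(x,x')=B(\tau_x,\tau_{x'})+S(\chi_x-\chi_{x'}).$$
Let $Z_y$ be the continuous centred Gaussian field with covariance
$$\Phi(x,0)+\Phi(0,x')-\Phi(x,x')-\Phi(0,0)-D(x)\Sigma^{-1}D(x')^\top.$$
Its existence is part of the proof.

For $e\in\mathbb R^I$ and $z\in\mathbb R^J\subset\mathbb R^d$, put $\hat z=z+(A(\tau_0)+A(\tau_0)^\top)w$. Let $\ell=\ell(y,e,z)$ be the $n$-dimensional volume of the set of $(x,v)\in\mathcal V$ such that $y+x^\circ\in\mathcal O$ and
$$\begin{gathered}e-v+\bigl(Z_y(x)-(\Phi(x,0)-\Phi(0,0))w-D(x)\Sigma^{-1}\hat z\bigr)_I>0,\\ (z-D(x)w)_{J_0}>0.\end{gathered}\tag{3}$$
Finally, let
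$$\nu_y(de\,dz)=\exp\bigl(-w_I\cdot e-\tfrac12w^\top B(\tau_0,\tau_0)w\bigr)\,\varphi_\Sigma(\hat z)\,1\{e>0,\ z_{J_0}>0\}\,de\,dz.$$

**Theorem 1.** *Under (C1)–(C4),*
$$P(u)\sim\mathcal C\,u^{\zeta-|I|}\exp(-u^2g(0)/2),\qquad \mathcal C=\kappa\int_{\mathcal O}\int\mathbb E[1/\ell]\,d\nu_y\,dy\in(0,\infty).$$

Since $p(0)\sim Cu^{-|I|}\exp(-u^2g(0)/2)$, this says that $P(u)$ is asymptotic to a constant times $u^\zeta p(0)$.

**The case treated in [2].** Take our $\alpha$ to be the vector $\min(\alpha,\beta)$ of [2], and take $L(t)=\sum_iA_{1,i}t_i^{\beta_i'}$. Let $B$ and $S$ collect the remaining terms of (1) that are not absorbed in the error.

Then (A2.3) gives $a_i=0$, so $\zeta=\sum\eta_i$, as in [2]. Condition (C1) follows from their (A1), (A2.4), (A2.6) and their expansion of the generalized variance. Condition (C3) is their (A2.5). Condition (C4) is their (A3) with $\gamma=\min(\alpha,\beta)$.

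### 2.2 An arbitrary optimal set

Let $g_*=\min g$, $\mathcal M=\{g=g_*\}$ and $h_t=w(t)\cdot X(t)$. Fix $\alpha\in(0,2)^n$ and assume the following.

**(D1)** Uniformly as $s-t\to0$,
$$R(s,t)=K(s,t)-S_t(s-t)+o([s-t]_\alpha).$$
Here $K(s,t)=K(t,s)^\top$ is $C^2$, and $S_t(x)$ is jointly continuous and $\alpha$-homogeneous of degree 1 in $x$.

**(D2)** For $t\in\mathcal M$ and $x\neq0$ we have $w(t)^\top S_t(x)w(t)>0$. The random variables $h_t$, $t\in\mathcal M$, are pairwise distinct.

Put $A_i(t)=-\partial_{s_i}K(s,t)|_{s=t}$. The envelope theorem gives $\partial_ig=2w^\top A_iw$, which is Lipschitz.

**(D3)** $|\partial_ig|^2\le C(g-g_*)$ on $T$ for each $i$ with $\alpha_i\ge1$.

Condition (D3) is automatic when $\mathcal M$ lies in the interior of $T$, as one sees by taking a gradient step. It also holds when $g$ is constant.

With all quantities evaluated at $t$, define
$$\Psi_t(x)=\operatorname{diag}(w)S_t(x)\operatorname{diag}(w),\qquad a_i(t)=\operatorname{diag}(w)\Bigl(A_iw-\frac{\partial_ig}{2g}\,b\Bigr),$$
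and $\Lambda_u(t)x=\sum_iu^{2-2/\alpha_i}x_ia_i(t)$. Note that $\mathbf 1\cdot a_i(t)=0$.

Condition (D1) implies $\Psi_t(-x)=\Psi_t(x)^\top$. It also shows that $\Psi_t(x)+\Psi_t(-x')-\Psi_t(x-x')$ is a limit of covariances. Let $Y$ be a continuous centred Gaussian field with this covariance. Let $e$ be an independent vector of i.i.d. unit exponentials. Put
$$\mathcal H(\Psi_t,\Lambda)=\mathbb E\Bigl[\frac1{\operatorname{Leb}\{x\in\mathbb R^n:e+Y(x)-\Psi_t(x)\mathbf 1-\Lambda x>0\}}\Bigr].\tag{4}$$

**Theorem 2.** *Under (D1)–(D3),*
$$P(u)\sim u^{\sum_i2/\alpha_i}\int_T\mathcal H(\Psi_t,\Lambda_u(t))\,p(t)\,dt.$$
*Moreover, $\mathcal H(\Psi_t,\Lambda)\asymp\det(\mathrm{Id}+\Lambda^\top\Lambda)^{1/2}$, uniformly over $t$ near $\mathcal M$ and over $\Lambda$ with $\mathbf 1^\top\Lambda=0$.*

## 3. Examples

**Example 1 (the new exponent).** Assume (D1) and (D2) with all $\alpha_i=\alpha$. Suppose $g$ has a unique minimum, at an interior point $0$, with quadratic growth. By Taylor's formula, Theorem 1 applies with $\beta_i=2$, $\beta_i'=1$ and $a_i=(A_i(0)w)_I$. It gives
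$$\zeta=n(2/\alpha-1)+\operatorname{rank}(a_1,\dots,a_n)\,(2-2/\alpha)_+ .$$
The second term is absent from [2].

For an explicit case, let $n=1$, $b=(1,1)$, $1<\alpha\le2$ and $c\ne0$. On a small interval around $0$ take $X_\pm(t)=\xi_\pm(t)/(1\pm ct+t^2)$, where $\xi_\pm$ are independent with covariance $\exp(-|s-t|^\alpha)$.

Then $\zeta=1$, $\kappa=\sqrt2|c|$, $\mathcal V=\{0\}\times\mathbb R(1,-1)$ and $\ell=\sqrt2(e_1+e_2)$. The mass of $\nu_y$ is $(2\pi)^{-1}\exp(-(2+c^2)y^2)$. Hence, whatever $\alpha$ is,
$$P(u)\sim|c|\sqrt{\pi/(2+c^2)}\;u\,p(0).$$

**Example 2 (non-additivity).** Let $W$ be a $d$-dimensional Brownian motion whose correlation matrix $\varrho$ is non-singular with non-negative entries. Suppose $\varrho^{-1}b>0$. Put $X_j(t)=W_j(1-t_j)$ on $[0,1/2]^d$.

Theorem 1 applies with $\alpha_i=\beta_i=1$, $L=S=0$ and $B_{jk}(s,t)=\varrho_{jk}\max(s_j,t_k)$. Indeed, $g(t)-g(0)\ge w^\top B(t,t)w\ge\sum_j w_j^2t_j$. This is the covariance structure of non-simultaneous ruin, which [2] names as out of its reach.

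**Example 3 (the role of (C4)).** Let $d=n=b=1$ and $T=[0,1/16]$. For $k\ge4$, split $[2^{-k-1},2^{-k}]$ into $2^k$ equal intervals. On each, place a tent function of height $2^{-k/2}k^{-1/4}$ multiplied by an independent standard normal variable. Call the sum $\epsilon(t)$. Put $X(t)=(1-t)N+\epsilon(t)$, where $N$ is another independent standard normal variable.

We have $\operatorname{Var}\epsilon(t)\le t$ and $\operatorname{Var}\epsilon(t)=o(t)$. So the variance of $X$ is maximal only at $0$, and $1-R(s,t)=s+t+o(s+t)$. Also $\mathbb E|X(s)-X(t)|^2\le C|s-t|^{1/2}$. Thus (A1)–(A3) of [2] hold with $\beta=1<\alpha$, and their conclusion would be $P(u)=O(p(0))$.

Choose $k$ with $u^{-2}/2<2^{-k}\le u^{-2}$. With probability tending to 1, the largest of $2^k$ standard normal variables exceeds $\sqrt k$. In that case $\epsilon(t)\ge k^{1/4}/(2u)$ for some $t\le u^{-2}$. Therefore
$$\frac{P(u)}{p(0)}\ge(1-o(1))\frac{\mathbb P\{N>u-(k^{1/4}/2-1)/u\}}{\mathbb P\{N>u\}}\to\infty .$$

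## 4. Local estimates

Positive constants $c,C,a$ may change from line to line. They never depend on $u$ or on the base point. Let $\mathcal E=\{t:X(t)>ub\}$ and $\operatorname{hit}(U)=\mathbb P\{\mathcal E\cap U\ne\emptyset\}$.

Fix a base point $t$, and put
$$\lambda=\mathbf 1+uw(t),\qquad \xi=X(t)-u\Sigma(t)w(t),\qquad e=\lambda\xi .$$
This normalization makes the estimates uniform across changes of the active set. Gaussian regression gives
$$W(s):=\lambda\,(X(s)-ub)=m(s)+e+\Gamma(s)\xi+Z(s),\tag{5}$$
where $Z$ is centred and independent of $e$, and
$$m(s)=u\lambda\,(R(s,t)w(t)-b),\qquad \Gamma(s)=\operatorname{diag}(\lambda)(R(s,t)-\Sigma(t))\Sigma(t)^{-1}.$$
We have $m(t)\ge0$, and $m_j(t)=0$ if $\lambda_j>1$. Both $\Gamma$ and $Z$ vanish at $t$. With $\sigma(s,s')=\|\lambda(X(s)-X(s'))\|_{L^2}$,
$$|\Gamma(s)-\Gamma(s')|+\|Z(s)-Z(s')\|_{L^2}\le C\sigma(s,s').\tag{6}$$

**Lemma 1.** *We have $p(t)\asymp\exp(-u^2g(t)/2)/\prod_j\lambda_j$. Suppose $H\ge0$ and $e_j\ge-H-C_0|\xi|$ for all $j$ with $\lambda_j>1$. Then the density $f$ of $e$ satisfies*
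$$f(e)\le Cp(t)\exp(2dH-|e|_1),\tag{7}$$
*with $C$ independent of $H$.*

*Proof.* We have
$$f(e)=f(0)\exp\Bigl(-\sum_j(1-1/\lambda_j)e_j-\tfrac12\xi^\top\Sigma(t)^{-1}\xi\Bigr),$$
and $f(0)\asymp\exp(-u^2g(t)/2)/\prod\lambda_j$. For $\lambda_j>1$ the hypothesis gives $-e_j\le-|e_j|+2H+2C_0|\xi|$. So the exponent is at most $2dH-|e|_1+C|\xi|-c|\xi|^2$. This proves (7) with $f(0)$ in place of $p(t)$.

On $\{t\in\mathcal E\}$ the bound holds with $H=0$. This event also contains $\{e\in(0,1)^d\}$, where $f\ge cf(0)$. Hence $p(t)\asymp f(0)$. ∎

**Lemma 2.** *If $\sigma(s,t)^2\le Ck$ and $\min_jm_j(s)\le C-ck$, then $\mathbb P(s\in\mathcal E\mid t\in\mathcal E)\le C\exp(-c\sqrt k)$.*

*Proof.* The event $s\in\mathcal E$ forces $|e+\Gamma(s)\xi+Z(s)|\ge ck-C$. By (6) and (7), this norm divided by $1+\sqrt k$ has uniformly exponential tails given $t\in\mathcal E$. ∎

We verify the hypothesis of Lemma 2 through the following observation. Fix a vector $\vartheta>0$, and let $\varsigma\ge0$. Then
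$$\left.\begin{gathered}\vartheta\cdot v=0,\quad \vartheta\cdot\mu\le C-c\varsigma,\\ |\mu+v|\le C(1+\varsigma)\end{gathered}\right\}\ \Longrightarrow\ \min_j\mu_j\le C-c(\varsigma+|v|).\tag{8}$$
Indeed, $\min\mu_j\le C-c\varsigma$. Since $\max v_j\ge c|v|$, also $\min\mu_j\le C(1+\varsigma)-c|v|$. A suitable convex combination of the two bounds gives (8).

**Lemma 3.** *Let $\|\cdot\|$ be any norm on $\mathbb R^n$. Let $U\ni t$ be a compact subset of $\{\|s-t\|\le2\}$ on which $\sigma(s,s')\le C\|s-s'\|^a$. Put*
$$\omega(r)=\sup\{|m(s)-m(s')|:s,s'\in U,\ \|s-s'\|\le r\}.$$
*The following hold, with constants $C$ and $r_0\in(0,1]$ independent of the norm.*

*(a) $\operatorname{hit}(U)\le Cp(t)\exp(C\omega(2))$.*

*(b) Let $U'\subset U\cap\{\|s-t\|\le r_0\}$ and $r\le1$. Consider the event that $\mathcal E$ meets $U'$ but contains no set $\{s'\in U:\|s'-s\|\le r\}$ with $s\in U'$. Its probability is at most*
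$$Cp(t)\exp(C\omega(2))\,(\omega(r)+r^{a/2})^{1/2}.$$

*Proof.* In any norm, $U$ is covered by $(C/r)^n$ balls of radius $r$. By Dudley's bound and Borell–TIS, $\sup_U|Z|$ has uniformly Gaussian tails. By the same results, the modulus of continuity $\Omega(r)$ of $Z$ has $L^2$-norm at most $Cr^{a/2}$.

Condition on $Z$ and put $H=\omega(2)+\sup_U|Z|$. By (5) and (6), the bound (7) holds at every $e$ for which $\mathcal E$ meets $U$. Integrating gives (a).

For (b), let $M(e)=\sup_{s\in U'}\min_jW_j(s)$. Choose $r_0$ so small that $|\Gamma(s)(\mathbf 1/\lambda)|\le1/2$ on $U'$. Then $M(e+h\mathbf 1)\ge M(e)+h/2$ for $h\ge0$. So $\{e:0<M(e)\le\varepsilon\}$ meets each line parallel to $\mathbf 1$ in a set of length at most $C\varepsilon$. By (7),
$$\mathbb P\{0<M\le\varepsilon\}\le Cp(t)\exp(C\omega(2))\,\varepsilon .$$

If $M>\varepsilon$ and the event in (b) occurs, then the modulus of continuity of $W$ at scale $r$ exceeds $\varepsilon$. That modulus is at most $\omega(r)+Cr^a|e|+\Omega(r)$. By (7), Markov's inequality and Cauchy–Schwarz, this case has probability at most
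$$Cp(t)\exp(C\omega(2))(\omega(r)+r^{a/2})/\varepsilon.$$
Optimize over $\varepsilon$. ∎

### The reciprocal-volume identity

Let $\mathcal D$ be a finite union of non-degenerate compact boxes, and put $\mathcal L=\operatorname{Leb}(\mathcal E\cap\mathcal D)$. Since $\mathcal E$ is relatively open, $\mathcal L>0$ exactly when $\mathcal E$ meets $\mathcal D$. Hence $\theta(t)=\mathbb E[1\{t\in\mathcal E\}/\mathcal L]$ satisfies
$$\operatorname{hit}(\mathcal D)=\int_{\mathcal D}\theta,\qquad \int_U\theta\le\operatorname{hit}(U)\quad(U\subset\mathcal D).\tag{9}$$

Suppose we are given numbers $N_u>0$, Borel sets $G_u\subset\mathcal D$, and norms $\|\cdot\|_t$ that depend on $u$ and measurably on $t\in G_u$. Let $V(t)$ be the volume of the unit ball of $\|\cdot\|_t$. Put $U(t,r)=\{s\in\mathcal D:\|s-t\|_t\le r\}$ and
$$\mathcal L_\rho(t)=\operatorname{Leb}(\mathcal E\cap U(t,\rho)),\qquad\theta_{\varepsilon,\rho}(t)=\mathbb E\frac{1\{t\in\mathcal E\}}{\mathcal L_\rho(t)\vee\varepsilon V(t)}.$$

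**Proposition 4.** *Assume the following, uniformly in large $u$ and $t\in G_u$.*

- *(H1) Lemma 3 applies on $U(t,2)$ with $\omega(2)\le C$, and $\lim_{r\to0}\limsup_u\sup_t\omega(r)=0$.*
- *(H2) $\operatorname{Leb}U(t,r)\ge cr^nV(t)$ for $r\le1$, and $\|\cdot\|_s\asymp\|\cdot\|_t$ for $s\in G_u\cap U(t,2)$. For each $r>0$, the set $G_u$ is covered by sets $U(t_k,r)$ with $t_k\in G_u$ and $\sum_kp(t_k)\le C_rN_u$.*
- *(H3) $\mathbb P(s\in\mathcal E\mid t\in\mathcal E)\le C\exp(-c\|s-t\|_t^a)$ for all $s\in\mathcal D$.*

*Then $\theta\ge cp/V$ on $G_u$, and*
$$\lim_{\varepsilon\to0}\limsup_{\rho\to\infty}\limsup_{u\to\infty}\frac1{N_u}\int_{G_u}|\theta-\theta_{\varepsilon,\rho}|=0.$$

*Proof.* By (H3), $\mathbb E[\mathcal L\mid t\in\mathcal E]\le CV(t)$. Jensen's inequality gives the first claim.

Also by (H3), $\mathbb E[\mathcal L-\mathcal L_\rho(t)\mid t\in\mathcal E]\le C\exp(-c\rho^a)V(t)$. Therefore
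$$0\le\theta_{\varepsilon,\rho}-\theta_{\varepsilon,\infty}\le C\varepsilon^{-2}\exp(-c\rho^a)\,p/V.$$
Moreover $\int_{G_u}p/V\le CN_u$, by (H2) and Lemma 3(a).

Next, $\theta\ge\theta_{\varepsilon,\infty}$, and
$$\int_{G_u}(\theta-\theta_{\varepsilon,\infty})\le\mathbb P\{\exists s\in\mathcal E\cap G_u:\mathcal L<\varepsilon V(s)\}.$$
Cover $G_u$ by the sets $U'_k=G_u\cap U(t_k,r_0)$. Suppose $s\in\mathcal E\cap U_k'$ and $\mathcal L<\varepsilon V(s)$. By the volume bound in (H2), the event of Lemma 3(b) then occurs for $U_k'$ with $r=C\varepsilon^{1/n}$. Sum over $k$ and use (H1). ∎

We will also use the following **moment principle**. Suppose the values of a sequence of random fields converge jointly in law at almost every finite tuple of points. Suppose also that the limiting coordinates have no atom at $0$. Then the volumes of the positivity sets within a fixed ball converge in law. This holds because the volumes are bounded and their $k$-th moments are $k$-fold integrals of probabilities.

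## 5. Proof of Theorem 1

Put $N_u=u^{\zeta-|I|}\exp(-u^2g(0)/2)$. By Lemma 1, $N_u\asymp u^\zeta p(0)$. We parametrize points by $t=u^{-2/\beta}\tau(y)$, so that
$$u^2(L(t)w)_I=\sum_iu^{\delta_i}y_ia_i.\tag{10}$$
For $M>1$ let
$$\mathcal D_M=\{y\in\mathcal O:\ |\tau(y)_i|\le M\text{ for all }i,\ \ |\tau(y)_i|\ge1/M\text{ for }i\in\mathcal I\}.$$
This is a finite disjoint union of boxes. For large $u$ we identify it with a subset of $T$. By (C2),
$$\begin{aligned}\Sigma(t)-R(s,t)={}&L(s)-L(t)+B(s,t)-B(t,t)+S(s-t)\\&+o([s]_\beta+[t]_\beta+[s-t]_\alpha).\end{aligned}\tag{11}$$

### Step 1. Truncation

We show that
$$P(u)=O(N_u),\qquad \epsilon_M:=\limsup_u\operatorname{hit}(T\setminus\mathcal D_M)/N_u\to0\quad(M\to\infty).\tag{12}$$

The scalar field $w(t)\cdot X(t)/g(t)$ has variance $1/g(t)$ and exceeds $u$ on $\mathcal E$. By Borell–TIS and (C1), the complement of any fixed neighbourhood of $0$ contributes $o(N_u)$.

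Cut a small neighbourhood of $0$ into boxes of the grid $u^{-2/\alpha}\mathbb Z^n$. Consider a box whose sides in the $y$-coordinates have lengths $l_i$. On it, (10) ranges over the image of a unit cube under the matrix $Q$ with columns $u^{\delta_i}l_ia_i$. By the singular value decomposition, this image is covered by $C\det(\mathrm{Id}+Q^\top Q)^{1/2}$ unit balls. Expand the determinant in principal minors. It follows that the box splits into at most
$$C\sum_{F:\operatorname{Gr}(F)>0}\ \prod_{i\in F}u^{\delta_i}l_i$$
cells, on each of which (10) has bounded oscillation.

A rectangular block of boxes with $\tau$-sides $T_i$ and $y$-sides $Y_i$ therefore contains at most
$$C\sum_{F:\operatorname{Gr}(F)>0}\ \prod_{i\in F}u^{\delta_i}Y_i\prod_{i\notin F}u^{\eta_i}T_i\le Cu^\zeta\prod_i(T_i+Y_i)\tag{13}$$
cells.

Take a cell, a base point $t$ in it, and put $k=u^2[t]_\beta$. Let $\varepsilon>0$, and let the neighbourhood be small enough in terms of $\varepsilon$. Homogeneity and uniform continuity on compact sets give, for $s$ in the cell,
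$$u|L(s)-L(t)|\le\varepsilon\sqrt k+C_\varepsilon.$$
For the same reason, $u^2$ times the other terms in (11) is at most $\varepsilon k+C_\varepsilon$.

Also $u|w(t)-w|\le C\sqrt k$. Thus $\lambda_j\asymp u$ for $j\in I$, and $\lambda_j\le1+C\sqrt k$ for $j\in J$. Together with the bounded oscillation of (10), this yields
$$|m(s)-m(t)|\le C\varepsilon k+C_\varepsilon'.$$

By (C4), Lemma 3(a) applies with the norm $\max_iu^{2/\alpha_i}|s_i-t_i|$. By Lemma 1 and (C1), $p(t)\le Cp(0)\exp(-ck)$. For small $\varepsilon$, the cell is therefore hit with probability at most $Cp(0)\exp(-ck)$.

By (13), at most $Cj^Cu^\zeta$ cells have $k\le j$. Fix $j$ and $i\in\mathcal I$. For large $u$, at most $C_j(M^{-1}+M^{-\beta_i'})u^\zeta$ of these cells meet $\{|\tau_i|<1/M\}$. Summing over $j$ and using dominated convergence proves (12).

### Step 2. The hypotheses of Proposition 4

Fix $M$; constants may now depend on it. We work in the $y$-coordinates on $\mathcal D=\mathcal D_M$, with the single norm
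$$\|u^{-\eta}x\|^2=|x|^2+|\Lambda_ux|^2.$$
Let $\mathbb B$ be its unit ball and $V$ the volume of $\mathbb B$. The map $u^{-\eta}x\mapsto(x,\Lambda_ux)$ is an isometry onto $\mathcal V_u$. Its Jacobian is
$$\kappa_u=u^{\sum\eta_i}\det(\mathrm{Id}+\Lambda_u^\top\Lambda_u)^{1/2}=\Bigl(\sum_F\operatorname{Gr}(F)u^{2\zeta(F)}\Bigr)^{1/2}\sim\kappa u^\zeta .$$
Thus $V=v_n/\kappa_u$, where $v_n$ is the volume of the Euclidean unit ball.

On $\mathcal D_M$ we have $p\le Cp(0)$ and $w(t)=w+O(1/u)$. The map $y_i\mapsto\tau_i$ is bi-Lipschitz there for $i\in\mathcal I$, and bi-Hölder for the other $i$.

*(H1).* The bound on $\sigma$ follows from (C4). Insert (11) into $m(s)-m(t)=u\lambda\,((R(s,t)-\Sigma(t))w(t))$. The contribution of (10) is Lipschitz for our norm. The rest is, up to a uniform $o(1)$, a combination with bounded coefficients of values of $A,B,S$ at bounded rescaled arguments. Uniform continuity gives (H1).

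*(H3).* Let $t,s$ correspond to $y$ and $y+u^{-\eta}x$. Put $v=\Lambda_ux$ and $\varsigma=u^2[s-t]_\alpha$. By (11),
$$\mu:=u^2\bigl((R(s,t)-\Sigma(t))w(t)\bigr)_I=-v-u^2(S(s-t)w)_I+O(1)+o(\varsigma).$$
The coordinates of $u^{2/\alpha}(s-t)$ outside $\mathcal I$ are bounded. So (C3) and homogeneity give $w_I\cdot\mu\le C-c\varsigma$.

For $j\in I$ we have $m_j(s)=(\lambda_j/u)\mu_j$. By (8), Lemma 2 applies with $k=\varsigma+|v|$. Since $|x|+|v|\le C(1+k)^C$, (H3) follows.

*(H2).* The ball $\mathbb B$ can be thin and oblique, so we discard some points near the boundary. Fix $h\in(0,1)$. For each box $\Pi$ of $\mathcal D_M$, with centre $y_0$, put
$$\Pi'=(1-h)(\Pi+\mathbb B/2)+hy_0.$$
Let $G_u$ be the union of the sets $\Pi\cap\Pi'$. It contains the shrunken boxes $(1-h)\Pi+hy_0$.

Since $\mathbb B$ lies in the Euclidean unit ball, $y_0+c\mathbb B\subset\Pi$ for some $c\le1/2$. By convexity, for $y\in\Pi\cap\Pi'$ the set $\Pi\cap(y+\mathbb B)$ contains a translate of $ch\mathbb B$. Contracting towards $y$ gives $\operatorname{Leb}U(y,r)\ge(chr)^nV$. A maximal $r$-separated subset of $G_u$ has at most $C_r/V$ points. This proves (H2).

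To bound the discarded part, take a maximal 1-separated subset of $\Pi\setminus\Pi'$. The open balls of radius $1/2$ around its points are disjoint and lie in $\Pi+\mathbb B/2$. At least half of each ball lies outside the convex set $\Pi'$. The set $\Pi'$ occupies the fraction $(1-h)^n$ of $\Pi+\mathbb B/2$. So there are at most $Ch/V$ points. Since (H1) holds on all of $\mathcal D_M$, Lemma 3(a) gives
$$\operatorname{hit}(\mathcal D_M\setminus G_u)\le ChN_u,\qquad C\text{ independent of }h.\tag{14}$$

### Step 3. The local limit

Fix an interior point $y$ of $\mathcal D_M$ with non-zero coordinates, corresponding to $t$. In this step write $X(t)=u\Sigma w+\xi$ with $\xi_I=e/u$ and $\xi_J=z$. Completing the square, the density of $(e,z)$ is
$$u^{-|I|}\exp\Bigl(-\frac{u^2g(0)}2-\frac{u^2}2w^\top(\Sigma-\Sigma(t))w-w_I\cdot e\Bigr)\,\varphi_{\Sigma(t)}\bigl(\xi+u(\Sigma-\Sigma(t))w\bigr).$$
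Restrict it to $\{t\in\mathcal E\}$ and divide by $u^{-\zeta}N_u$. Since $w^\top L(t)w=0$, the result converges pointwise to the density of $\nu_y$. It is dominated by $C\exp(-w_I\cdot e-c|z|^2)1\{e>0\}$, so it converges in $L^1$.

Identify $\mathcal V_u$ with $\mathcal V$ through convergent orthonormal bases. Let $(x_u,v_u)\to(x,v)$, and let $s$ correspond to $y+u^{-\eta}x_u$. For almost every $(x,v)$, the indicator that this point lies in $\mathcal D_M$ tends to $1\{y+x^\circ\in\mathcal D_M\}$. By (11),
$$u(R(s,t)-\Sigma(t))\to-D(x),$$
$$u^2\bigl((R(s,t)-\Sigma(t))w\bigr)_I\to-v-\bigl((\Phi(x,0)-\Phi(0,0))w\bigr)_I .$$

Now write
$$X(s)=X(t)+(R(s,t)-\Sigma(t))\Sigma(t)^{-1}X(t)+\tilde Z(s),$$
where $\tilde Z$ is independent of $X(t)$. For fixed $(e,z)$ we have $\Sigma(t)^{-1}X(t)=uw+\Sigma^{-1}\hat z+o(1)$.

The terms $L$ cancel in the covariance of increments. So the covariance of $u\tilde Z$ converges to the one prescribed for $Z_y$. Hence $Z_y$ exists, and by (C4) it has a continuous version.

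It follows that $u(X(s)-ub)_I$ and $(X(s)-ub)_{J_0}$ converge to the left sides of (3), jointly at finitely many points. The remaining coordinates tend to $+\infty$. The limits have no atom at $0$, because $(e,z)$ has a density.

Let $\ell_M$ be $\ell$ with the constraint $y+x^\circ\in\mathcal D_M$. Let $\ell_{M,\rho}$ have the further constraint $|(x,v)|\le\rho$. The moment principle gives
$$\frac{\theta_{\varepsilon,\rho}(y)}{N_u}\to\kappa\int\mathbb E\frac1{\ell_{M,\rho}\vee\varepsilon v_n}\,d\nu_y .\tag{15}$$
The convergence is bounded in $y$, since $\theta_{\varepsilon,\rho}\le p/(\varepsilon V)$.

### Step 4. Conclusion

Let $\rho\to\infty$ and then $\varepsilon\to0$ in (15). By bounded and then monotone convergence, the right side tends to
$$f_M(y)=\kappa\int\mathbb E[1/\ell_M]\,d\nu_y .$$
By Proposition 4, (9) and (12), the integral of $f_M$ over the shrunken boxes is bounded independently of $h$. So $f_M\in L^1(\mathcal D_M)$, and Proposition 4 gives $\int_{G_u}|\theta/N_u-f_M|\to0$. Using (9) and (14) and letting $h\to0$, we obtain
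$$\theta/N_u\to f_M\quad\text{in }L^1(\mathcal D_M).$$

Apply this on $\mathcal D_{M'}$ with $M'>M$. By (9), every limit point of $P(u)/N_u$ lies between
$$\int_{\mathcal D_M}f_{M'}\quad\text{and}\quad\int_{\mathcal D_M}f_{M'}+\epsilon_M+\epsilon_{M'}.$$
As $M'\to\infty$ we have $\ell_{M'}\uparrow\ell$, and dominated convergence applies. Letting $M\to\infty$ then gives $P(u)/N_u\to\mathcal C$.

The limit is finite by (12). It is positive because $\theta\ge cp/V$ on $G_u$ and each $\nu_y$ has positive mass. ∎

## 6. Proof of Theorem 2

Put $q=u^{-2/\alpha}$ and $\|qx\|_t^2=|x|^2+|\Lambda_u(t)x|^2$. Take $\mathcal D=T$ and $N_u=\int_Tp/V$. Define
$$G^0_u=\{t:g(t)-g_*\le u^{-2}\log^2u\},\qquad G_u=\{t\in G_u^0:t+q[-\log u,\log u]^n\subset T\}.$$
Since all $\alpha_i<2$, we have $|q|\le Cu^{-1-c}$. By (D1), $\mathbb E|X(s)-X(t)|^2\le C[s-t]_\alpha$.

### Step 1. Reduction to $G_u$

Since $g$ is Lipschitz, Lemma 1 gives $N_u\ge u^{-C}\exp(-u^2g_*/2)$. Cover $T\setminus G_u^0$ by cubes of side $u^{-C}$ with $C$ large, and apply Lemma 3(a). This shows $\operatorname{hit}(T\setminus G_u^0)=o(N_u)$. Since $1/V\le u^C$, the integral of $p/V$ over this set is also $o(N_u)$.

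Let $t\in G_u^0$ and $s=t+qx\in T$ with $|x|\le\log^3u$. The functions $\nabla g$, $w$ and $a_i$ are Lipschitz. Together with (D3), this gives, uniformly,
$$u^2|g(s)-g(t)|+u|w(s)-w(t)|+|\Lambda_u(s)-\Lambda_u(t)|\to0 .$$
Hence
$$p(s)\asymp p(t),\qquad \|\cdot\|_s\asymp\|\cdot\|_t.\tag{16}$$

Partition $T$ into congruent boxes $\Pi$ with sides between $q_i/2$ and $q_i$. By (16) and a volume count, any subset of $\Pi\cap G_u^0$ is covered by sets $U(t_k,r)$, centred in that subset, with $\sum_kp(t_k)\le C_r\int_\Pi p/V$. This and (16) give (H2).

Consider the boxes that meet $G_u^0$ within distance $q_i\log u$ of a given face $\{t_i=\text{const}\}$. Their union has $\lfloor\log u\rfloor$ disjoint inward translates, on which $p/V$ is comparable by (16). So the integral of $p/V$ over these boxes is $O(N_u/\log u)$.

Step 2 verifies (H1) on all of $G_u^0$, so Lemma 3(a) applies there. We conclude that
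$$\operatorname{hit}(T\setminus G_u)+\int_{T\setminus G_u}p/V=o(N_u).\tag{17}$$

### Step 2. Conditions (H1) and (H3)

Let $t\in G_u^0$ and $s=t+qx\in T$. Put $\mu=u^2\operatorname{diag}(w(t))(R(s,t)-\Sigma(t))w(t)$. We claim that
$$\mu=-\Lambda_u(t)x-\Psi_t(x)\mathbf 1+O\bigl((\epsilon(|s-t|)+u^{-c})(1+[x]_\alpha)\bigr),\tag{18}$$
where $\epsilon(0+)=0$. By (D1) and Taylor's formula, only the terms $u^2|\partial_ig(t)||s_i-t_i|$ need checking.

- If $\alpha_i<1$, this term is at most $C|s_i-t_i|^{1-\alpha_i}|x_i|^{\alpha_i}$.
- If $\alpha_i\ge1$, then by (D3) it is at most $Cu^{1-2/\alpha_i}|x_i|\log u\le u^{-c}(1+|x_i|^{\alpha_i})$.

This proves (18).

For bounded $x$ we have $u|R(s,t)-\Sigma(t)|\to0$. Hence, uniformly,
$$\Gamma(s)\to0,\qquad m(s)-m(t)=-\Lambda_u(t)x-\Psi_t(x)\mathbf 1+o(1).\tag{19}$$
This gives (H1).

For (H3), first let $|s-t|\le r_1$, with $r_1$ small and fixed. The sets $G_u^0$ shrink to $\mathcal M$. So (D2) and (18) give the hypotheses of (8) with $\vartheta=\mathbf 1$, $v=\Lambda_u(t)x$ and $\varsigma=[x]_\alpha$. If $\mu_j<0$, then $w_j(t)>0$ and
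$$m_j(s)=\frac{\lambda_j}{uw_j(t)}\,\mu_j\le\mu_j.$$
Lemma 2 now gives (H3) for these $s$.

Next let $|s-t|\ge r_1$. If $s,t\in\mathcal E$, then $(h_s+h_t)/(g(s)+g(t))>u$. The variance of this variable is
$$\frac{2g(s)+2g(t)-\operatorname{Var}(h_s-h_t)}{(g(s)+g(t))^2}.$$
By (D2) and compactness, it is at most $1/(g_*+c)$. So $\mathbb P(s\in\mathcal E\mid t\in\mathcal E)\le C\exp(-cu^2)$. This suffices, since $\|s-t\|_t\le u^C$.

Thus Proposition 4 applies. In particular, $P(u)\ge cN_u$.

### Step 3. Uniform estimates for $\mathcal H$

Let $\Psi=\Psi_t$ and $\mathbf 1^\top\Lambda=0$. Put
$$W^*(x)=Y(x)-\Psi(x)\mathbf 1-\Lambda x,\qquad \mathcal E^*=\{x:e+W^*(x)>0\},\qquad \ell=\operatorname{Leb}\mathcal E^*.$$
Consider the measure $\mathfrak M=\exp(-\mathbf 1\cdot e)\,de\otimes\mathbb P$, with $e\in\mathbb R^d$. Its restriction to $\{0\in\mathcal E^*\}$ is the probability law in (4).

Under $\mathfrak M$ the field $e+W^*$ is shift invariant, by the usual argument for Brown–Resnick fields [16]. Substituting $e'=e+W^*(h)$ tilts $\mathbb P$ by $\exp(\mathbf 1\cdot W^*(h))$, which has mean 1. The tilt adds $(\Psi(x+h)-\Psi(x)-\Psi(h))\mathbf 1$ to the mean of $Y(x+h)-Y(h)$. So $W^*(\cdot+h)-W^*(h)$ acquires the law of $W^*$.

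Let $\mathbb B$ be the unit ball of the norm $(|x|^2+|\Lambda x|^2)^{1/2}$. Its volume is $V^*=v_n\det(\mathrm{Id}+\Lambda^\top\Lambda)^{-1/2}$. By shift invariance, for $0<\varepsilon\le\infty$,
$$V^*\,\mathbb E\frac{1\{\ell<\varepsilon V^*\}}{\ell}\le\mathfrak M\{\mathcal E^*\cap\mathbb B\ne\emptyset,\ \ell<\varepsilon V^*\}.\tag{20}$$

The field $e+W^*$ has the form (5) with $\Gamma=0$. The bound (7) holds for it with $p=1$ whenever all $e_j\ge-H$. Hence the proofs of Lemmas 2 and 3 apply unchanged, with $r_0=1$.

By Lemma 3, the right side of (20) is bounded and tends to $0$ as $\varepsilon\to0$, uniformly in $t\in T$ and $\Lambda$. In particular, $\mathcal H\le C/V^*$.

For $t$ near $\mathcal M$, (8) and Lemma 2 give the analogue of (H3). Jensen's inequality then yields $\mathcal H\ge c/V^*$, which proves the second assertion of the theorem. With $\ell_\rho=\operatorname{Leb}(\mathcal E^*\cap\rho\mathbb B)$, the same bound and (20) yield
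$$\lim_{\varepsilon\to0}\limsup_{\rho\to\infty}\ \sup_{t,\Lambda}\Bigl|V^*\mathcal H-\mathbb E\frac{V^*}{\ell_\rho\vee\varepsilon V^*}\Bigr|=0,\tag{21}$$
where $t$ ranges over a neighbourhood of $\mathcal M$.

### Step 4. Comparison

Take $\Lambda=\Lambda_u(t)$, so that $V(t)=V^*\prod q_i$. We claim that for fixed $\varepsilon$ and $\rho$,
$$\sup_{t\in G_u}\Bigl|\frac{V(t)\theta_{\varepsilon,\rho}(t)}{p(t)}-\mathbb E\frac{V^*}{\ell_\rho\vee\varepsilon V^*}\Bigr|\to0.\tag{22}$$

Take any sequence $t_u\in G_u$ with $u\to\infty$. After passing to a subsequence, we may assume that:

- $t_u\to t_0\in\mathcal M$;
- the graphs of $\Lambda_u(t_u)$ converge to a subspace $\mathcal V$;
- $uw(t_u)$ and $m(t_u)$ converge in $[0,\infty]^d$.

Let $I'=\{j:uw_j(t_u)\to\infty\}$. By Lemma 1, the conditional density of $e$ given $t_u\in\mathcal E$ is at most $C\exp(-|e|_1)$. Its explicit form and dominated convergence show that $e_{I'}$ converges in law to i.i.d. unit exponentials.

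Identify the graphs with $\mathcal V$ as in Section 5. By (D1), the covariance of $Z(t_u+qx)$ converges to that of the field $Y$ associated with $\Psi_{t_0}$. By (5) and (19), the $I'$-coordinates of both $W$ and $e+W^*$ converge in finite-dimensional distributions to those of
$$e+Y(x)-\Psi_{t_0}(x)\mathbf 1-v,\qquad(x,v)\in\mathcal V.$$

For $j\notin I'$ we have $w_j(t_u)=O(1/u)$. So the $j$-th rows of $\Lambda_u(t_u)$ and $\Psi_{t_u}$ tend to zero. In both fields, the increment of coordinate $j$ therefore tends to zero in probability. Its initial value is positive and has a bounded density. Thus these constraints hold with probability tending to 1. The moment principle now gives (22).

Proposition 4, (9), (17), (21) and (22) together yield
$$P(u)=\prod_iq_i^{-1}\int_{G_u}\mathcal H(\Psi_t,\Lambda_u(t))\,p(t)\,dt+o(N_u).$$
By (17) and $\mathcal H\le C/V^*$, the integral may be extended to $T$. Since $P(u)\ge cN_u$, the theorem follows. ∎

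## References

1. K. Dębicki, E. Hashorva, L. Wang, Extremes of vector-valued Gaussian processes, *Stochastic Process. Appl.* 130 (2020).
2. P. Ievlev, N. Kriukov, Extremes of vector-valued locally additive Gaussian fields with application to double crossing probabilities, *Electron. J. Probab.* 30 (2025). Labels and comparisons refer to the January 2024 version, arXiv:2401.05527.
3. P. Ievlev, Extremes of locally-homogenous vector-valued Gaussian processes, *Extremes* 27 (2024).
4. K. Dębicki, E. Hashorva, Z. Michna, Sojourns of vector-valued stationary Gaussian random fields, arXiv:2510.06930.
5. P. Ievlev, S. Novikov, T. Shashkov, Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels, arXiv:2607.16502.
6. K. Dębicki, E. Hashorva, L. Ji, T. Rolski, Extremal behavior of hitting a cone by correlated Brownian motion with drift, *Stochastic Process. Appl.* 128 (2018).
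7. K. Dębicki, L. Ji, S. Novikov, Probability of entering an orthant by correlated fractional Brownian motion with drift: exact asymptotics, arXiv:2402.03217.
8. Y. Zhou, Y. Xiao, Tail asymptotics for the extremes of bivariate Gaussian random fields, *Bernoulli* 23 (2017).
9. D. Cheng, Y. Xiao, The expected Euler characteristic approximation to excursion probabilities of Gaussian vector fields, *Ann. Appl. Probab.* (2024).
10. L. Bai, K. Dębicki, P. Liu, Extremes of Gaussian random fields with nonadditive dependence structure, *Adv. Appl. Probab.* (2025).
11. S. Kobelkov, V. Piterbarg, On maximum of Gaussian random field having unique maximum point of its variance, arXiv:1904.05563.
12. S. Novikov, Extremes of Gaussian fields with a product term in the variance, arXiv:2605.22760.
13. D. Aldous, *Probability Approximations via the Poisson Clumping Heuristic*, Springer, 1989.
14. S. Berman, *Sojourns and Extremes of Stochastic Processes*, Wadsworth & Brooks/Cole, 1992.
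15. A. Dieker, B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* 20 (2014).
16. Z. Kabluchko, M. Schlather, L. de Haan, Stationary max-stable fields associated to negative definite functions, *Ann. Probab.* 37 (2009).
17. R. Adler, J. Taylor, *Random Fields and Geometry*, Springer, 2007, Sections 1.3 and 2.1.
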